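\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Uniform Sobolev inequalities]{A short proof of the uniform Sobolev inequalities for non-elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B45, 42B15}
\keywords{Sobolev inequality, uniform estimate, non-elliptic, Schr\"odinger group}

\begin{abstract}
Jeong, Kwon, and Lee determined the exponents for which a second order non-elliptic operator $P(D)$ on $\R^d$, $d\ge3$, satisfies $\|u\|_q\le C\|P(D)u\|_p$ uniformly in its lower order terms, and they proved restricted weak type bounds at the two endpoints. We give a short proof of their theorem. The inverse of $P(D)$ is written in terms of the time integral of a damped Schr\"odinger group, and the endpoint bounds follow by cutting this integral once and applying the Cauchy--Schwarz inequality. A single Gaussian shows that the range is optimal. No restriction theorem, Strichartz estimate, or Littlewood--Paley theory is used.
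\end{abstract}

\maketitle

\section{Introduction}

For $d\ge3$ and $1\le k\le d$, consider the quadratic form
\[
Q(\xi)=-\xi_1^2-\dots-\xi_k^2+\xi_{k+1}^2+\dots+\xi_d^2
\]
and the operators
\[
P(D)=Q(D)+\sum_{j=1}^d a_jD_j+b,\qquad D_j=\frac1{2\pi i}\frac{\partial}{\partial x_j},\quad a_j,b\in\C .
\]
They are elliptic for $k=d$ and non-elliptic for $1\le k\le d-1$. This note concerns the inequality
\begin{equation}\label{Sob}
\|u\|_{q}\le C\|P(D)u\|_{p},\qquad u\in W^{2,p}(\R^d),
\end{equation}
with a constant that does not depend on $a_1,\dots,a_d,b$. Such uniformity leads to Carleman estimates, and through them to unique continuation theorems. Taking $P=Q$ and dilating $u$ shows that \eqref{Sob} requires
\begin{equation}\label{scaling}
\frac1p-\frac1q=\frac2d .
\end{equation}

Kenig, Ruiz, and Sogge \cite{KRS} settled the elliptic case, where the remaining condition is $\frac{2d}{d+3}<p<\frac{2d}{d+1}$; for the endpoints see \cite{RXZ}. In the non-elliptic case they proved \eqref{Sob} at the point of \eqref{scaling} where $q=p'$, extending estimates of Strichartz \cite{St}. The full range was found by Jeong, Kwon, and Lee \cite{JKL}. It is given by \eqref{scaling} and
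\begin{equation}\label{range}
p<\frac{2(d-1)}{d},\qquad q>\frac{2(d-1)}{d-2}.
\end{equation}
If we put
\[
X_n=\Big(\frac{n}{2(n-1)},\frac{(n-2)^2}{2n(n-1)}\Big),\qquad
X_n'=\Big(\frac{n^2+2n-4}{2n(n-1)},\frac{n-2}{2(n-1)}\Big),
\]
these conditions say that $(1/p,1/q)$ lies on the open segment $X_dX_d'$. Our purpose is to give a short proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.1]{JKL}}]\label{main}
Let $d\ge3$, $1\le k\le d-1$, and $1\le p,q\le\infty$. Then \eqref{Sob} holds uniformly in $a_1,\dots,a_d,b$ if and only if \eqref{scaling} and \eqref{range} hold. If $(1/p,1/q)$ is $X_d$ or $X_d'$, then
\begin{equation}\label{wk}
\|u\|_{q,\infty}\le C\|P(D)u\|_{p,1},\qquad u\in W^{2,p}(\R^d),
\end{equation}
again uniformly in $a_1,\dots,a_d,b$.
\end{thm}

The proof in \cite{JKL} removes the first order terms by the Littlewood--Paley argument of \cite{KRS}. This leaves a resolvent estimate and a restriction-extension estimate for the quadrics $\{Q=\rho\}$. These are proved by decomposing dyadically both in $|\xi|$ and in the distance to the quadric, and the pieces are bounded by oscillatory integral and Strichartz estimates in null coordinates.

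We treat all lower order terms at once and never localize near a quadric. Write $P=A+iL$, where $A$ and $L$ are real, so that $A-Q$ and $L$ are affine. Where $L>0$ we have
\[
\frac1{P}=-\pi i\int_0^\infty e^{\pi isA}\,e^{-\pi s|L|}\,ds,
\]
and where $L<0$ the complex conjugate formula holds. The point is that $e^{-\pi s|L(D)|}$ is an average of translations with unimodular coefficients. Hence the integrand obeys the same $L^2$ and $L^1$--$L^\infty$ bounds as the free group $e^{\pi isQ(D)}$, whatever the coefficients are. These two bounds alone give the endpoint estimates (Proposition \ref{key}).

Several ingredients have precedents. Duyckaerts and Guillarmou observed that the endpoint Strichartz estimate of Keel and Tao \cite{KT} implies the uniform resolvent estimate with $q=p'$; see \cite[Section 8]{HZ}, and \cite{BM,TT} for later uses. The range \eqref{range} also occurs in the inhomogeneous Strichartz estimates of Foschi \cite{F} and Vilela \cite{V}. Choosing the direction of time by the sign of the imaginary part of the symbol is a familiar device for Carleman estimates (see, e.g., \cite{KoT}). The closest model for Proposition \ref{key} is the argument of Bak and Seeger \cite[Proposition 2.1]{BS} for Fourier transforms of measures. It applies Bourgain's interpolation trick \cite{B} twice, with Tomas' $T^*T$ argument in between. We run this scheme in the time variable $s$, where it reduces to a few lines. What is new here, to our knowledge, is this use of the scheme together with the averaging that absorbs the first order terms.

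\medskip
\noindent\textit{Uniform resolvent estimate.}
With one application of van der Corput's lemma, the same computation also gives the second theorem of \cite{JKL}. This is not needed for Theorem \ref{main}. Let $\mathfrak T$ be the convex hull of $X_d,X_d',X_{d+1},X_{d+1}'$ with these four points removed.

\begin{thm}[{\cite[Theorem 1.2]{JKL}}]\label{res}
Let $d\ge3$, $1\le k\le d-1$, and $(1/p,1/q)\in\mathfrak T$. Then
\[
\|u\|_q\le C\|(Q(D)+z)u\|_p,\qquad u\in W^{2,p}(\R^d),
\]
uniformly in $z\in\C$ with $|z|\ge1$. At the four vertices the same holds with the norms of $L^{q,\infty}$ and $L^{p,1}$.
\end{thm}

\begin{rem}
Besides the Fourier transforms of the Gaussian and the Poisson kernel, the proof of Theorem \ref{main} uses only the Marcinkiewicz interpolation theorem and the $L^p$ boundedness of the Hilbert transform. The assumption $k\le d-1$ is needed only for the necessity of \eqref{range}.
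\end{rem}

Section 2 recalls the two classical theorems and proves the dispersive bound. Section 3 contains the endpoint estimate and the example which gives \eqref{range}. The theorems are deduced in Section 4, and Section 5 records the resulting Carleman estimate.

\medskip
\noindent\textit{Notations.}
We use $\widehat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$ and $\inn fg=\int f\overline g$, and $m(D)$ is the operator with Fourier multiplier $m$. The measure and the characteristic function of a set $E$ are $|E|$ and $\chi_E$. The norm of the Lorentz space $L^{p,r}(\R^d)$ is $\|\cdot\|_{p,r}$. Constants implicit in $\lesssim$ depend only on $d$ and the exponents.

\section{Preliminaries}

\subsection{Two classical theorems}\label{classical}
Let $T$ be a bounded linear operator on $L^2(\R^d)$ and let $1<p,q<\infty$. We say that $T$ is of \emph{restricted weak type} at $(1/p,1/q)$, with constant $K$, if
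\begin{equation}\label{rwt}
|\inn{T\chi_E}{\chi_F}|\le K|E|^{1/p}|F|^{1-1/q}
\end{equation}
for all sets $E,F$ of finite measure. Up to a constant factor, this is the same as $\|T\chi_E\|_{q,\infty}\le K|E|^{1/p}$. Note that $T$ satisfies \eqref{rwt} at $X_n$ if and only if $T^*$ does at $X_n'$. In the following statements $f\in L^2$.

\smallskip
(M) \emph{Marcinkiewicz interpolation} \cite[Chapter V, Theorems 3.13 and 3.15]{SW}. The bound \eqref{rwt} implies $\|Tf\|_{q,\infty}\lesssim K\|f\|_{p,1}$. If \eqref{rwt} holds at both ends of a segment which is neither horizontal nor vertical, then $\|Tf\|_{q,r}\lesssim K\|f\|_{p,r}$ for $1\le r<\infty$ at each interior point $(1/p,1/q)$ of the segment. In particular $\|Tf\|_q\lesssim K\|f\|_p$ there, provided $p\le q$.

\smallskip
(R) \emph{M. Riesz's theorem} \cite[Chapter V]{SW}. The Hilbert transform is bounded on $L^p(\R)$ for $1<p<\infty$. By rotation and modulation, $\|\chi_\Omega(D)f\|_p\lesssim\|f\|_p$ uniformly over all half-spaces $\Omega\subset\R^d$. By (M) the same is true in $L^{p,1}$.

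\subsection{Estimates for the damped group}
Let $A$ and $L$ be real polynomials such that $A-Q$ and $L$ are affine, and let $\e>0$. For $s\in\R$ and $t\ge0$ put
\[
W(s,t)=e^{\pi isA(D)-\pi t(|L(D)|+\e)} .
\]

\begin{lem}\label{disp}
For $s\ne0$, $t\ge0$, and $f,g\in L^1\cap L^2$,
\[
|\inn{W(s,t)f}{g}|\le\min\big(\|f\|_2\|g\|_2,\ |s|^{-d/2}\|f\|_1\|g\|_1\big).
\]
\end{lem}

\begin{proof}
The first bound is Plancherel's theorem. The operator $e^{\pi isQ(D)}$ is convolution with
\begin{equation}\label{kernel}
e^{\pi i(d-2k)\operatorname{sgn}(s)/4}\,|s|^{-d/2}\,e^{-\pi iQ(x)/s}.
\end{equation}
If $\ell$ is real and affine, then $e^{\pi i\ell(D)}$ is a translation times a unimodular constant. So the second bound holds for each operator $e^{\pi i(sQ+\ell)(D)}$. Since $e^{-|y|}=\int_\R e^{i\tau y}\frac{d\tau}{\pi(1+\tau^2)}$, we have
\[
W(s,t)=e^{-\pi t\e}\int_\R e^{\pi i(sA+t\tau L)(D)}\,\frac{d\tau}{\pi(1+\tau^2)} .
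\]
This is an average of such operators, multiplied by $e^{-\pi t\e}\le1$.
\end{proof}

\section{Restricted weak type estimate}

With $A$, $L$, and $\e$ as above, let
\begin{equation}\label{T}
T=\big(A(D)+i|L(D)|+i\e\big)^{-1}=-\pi i\int_0^\infty W(s,s)\,ds .
\end{equation}
Since $\e>0$, the multiplier is bounded and the integral converges absolutely.

\begin{prop}\label{key}
The operators $T$ and $T^*$ are of restricted weak type at $X_d$ and at $X_d'$, with a constant depending only on $d$.
\end{prop}

\subsection{Proof of Proposition \ref{key}}
It suffices to consider $T$. Let $E,F$ have finite positive measure. For $S>0$ put $H=\int_0^SW(s,s)\,ds$. Then
\begin{equation}\label{HH}
HH^*=H^*H=\int_0^S\!\!\int_0^S W(s-t,s+t)\,ds\,dt,
\end{equation}
so Lemma \ref{disp} gives
\begin{equation}\label{head}
\|H^*\chi_F\|_2^2\le S\int_\R\min\big(|F|,\,|r|^{-d/2}|F|^2\big)\,dr=\frac{2d}{d-2}\,S\,|F|^{1+\frac2d}.
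\end{equation}
Cut the integral \eqref{T} at $s=S$. Apply the Cauchy--Schwarz inequality and \eqref{head} to the first part, and Lemma \ref{disp} to the second. This yields
\begin{equation}\label{split}
|\inn{T\chi_E}{\chi_F}|\lesssim S^{\frac12}|E|^{\frac12}|F|^{\frac12+\frac1d}+S^{1-\frac d2}|E||F| .
\end{equation}
The two terms are equal when $S^{d-1}=|E||F|^{1-2/d}$, and this choice gives
\[
|\inn{T\chi_E}{\chi_F}|\lesssim|E|^{\frac{d}{2(d-1)}}\,|F|^{\frac{d^2+2d-4}{2d(d-1)}} .
\]
This is \eqref{rwt} at $X_d$. By \eqref{HH}, the bound \eqref{head} also holds for $H$. Hence \eqref{split} remains true with $E$ and $F$ interchanged on the right, which gives \eqref{rwt} at $X_d'$. \qed

\subsection{Necessary conditions}\label{nec}
Let $1\le k\le d-1$, and suppose that \eqref{Sob} holds uniformly for the operators $Q(D)+i\e$, $\e>0$. We show that \eqref{range} follows.

The operator $R_\e=(Q(D)+i\e)^{-1}$ preserves the Schwartz space $\cS$, so $\|R_\e f\|_q\le C\|f\|_p$ for $f\in\cS$. Its multiplier is even, so $\int (R_\e f)g=\int fR_\e g$, and therefore also $\|R_\e g\|_{p'}\le C\|g\|_{q'}$ for $g\in\cS$. Thus, with $h(x)=e^{-\pi|x|^2}$, the functions $R_\e h$ are bounded in $L^q\cap L^{p'}$.

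The Fourier transform of the Gaussian gives
\[
G(s,x):=e^{\pi isQ(D)}h(x)=\frac{e^{i(\frac d2-k)\arctan s}}{(1+s^2)^{d/4}}\exp\Big(-\pi\,\frac{|x|^2+isQ(x)}{1+s^2}\Big).
\]
Since $d\ge3$, the functions $R_\e h=-\pi i\int_0^\infty e^{-\pi\e s}G(s,\cdot)\,ds$ converge pointwise as $\e\to0$ to $-\pi i\,v$, where $v(x)=\int_0^\infty G(s,x)\,ds$. By Fatou's lemma, $v\in L^q\cap L^{p'}$. Substituting $s=|x|t$, we get
\[
|x|^{\frac d2-1}v(x)=\int_0^\infty\frac{e^{i(\frac d2-k)\arctan(|x|t)}}{(|x|^{-2}+t^2)^{d/4}}\exp\Big(-\pi\,\frac{1+itQ(x)/|x|}{|x|^{-2}+t^2}\Big)\,dt .
\]
The integrand is $O(\min(1,t^{-d/2}))$ uniformly in $x$, because $y^{-d/4}e^{-\pi/y}$ is bounded for $y>0$. So, as $|x|\to\infty$ and $Q(x)/|x|\to0$, dominated convergence shows that the modulus of the integral tends to $\int_0^\infty t^{-d/2}e^{-\pi/t^2}dt>0$. Hence there is $c\in(0,1)$ such that
\[
|v(x)|\ge c|x|^{1-\frac d2}\quad\text{whenever}\quad|x|\ge1/c,\quad|Q(x)|\le c|x| .
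\]

Write $x=(x',x'')\in\R^k\times\R^{d-k}$. The last region contains the set where $|x'|\ge1/c$ and $|x'|\le|x''|\le|x'|+c/2$, and on this set $|x|\le 3|x'|$. By polar coordinates in $x'$ and $x''$, if $v\in L^r$ with $r<\infty$, then
\[
\int_{1/c}^\infty\rho^{\,r(1-\frac d2)}\rho^{k-1}\rho^{d-k-1}\,d\rho<\infty,
\quad\text{that is,}\quad r>\frac{2(d-1)}{d-2}.
\]
Therefore both $q$ and $p'$ exceed $\frac{2(d-1)}{d-2}$, which is \eqref{range}.

\section{Proofs of Theorem \ref{main} and Theorem \ref{res}}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
The condition \eqref{scaling} is forced by dilation, and \eqref{range} by Section \ref{nec}. Conversely, let $(1/p,1/q)$ lie on the closed segment $X_dX_d'$, so that $1<p<2<q<\infty$. Put $(Y,Z)=(L^{p,1},L^{q,\infty})$ at the endpoints and $(Y,Z)=(L^p,L^q)$ otherwise. We must show that $\|u\|_Z\lesssim\|f\|_Y$, where $f=P(D)u$.

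Suppose first that $u\in W^{2,2}$. Write $P=A+iL$ with $A,L$ real, and let $T$ be given by \eqref{T}. The set $\Omega=\{L\ge0\}$ is a half-space, the whole space, or empty. Put
\[
u_\e=T\chi_\Omega(D)f+T^*\big(1-\chi_\Omega(D)\big)f .
\]
By Proposition \ref{key}, (M), and (R), we have $\|u_\e\|_Z\lesssim\|f\|_Y$. On the other hand,
\[
\widehat{u_\e}=\frac{P}{P+i\e}\,\widehat u\ \text{ on }\Omega,\qquad
\widehat{u_\e}=\frac{P}{P-i\e}\,\widehat u\ \text{ off }\Omega .
\]
These quotients have modulus at most $1$, and they tend to $1$ wherever $P\neq0$, hence almost everywhere. So $u_\e\to u$ in $L^2$, and almost everywhere along a sequence $\e\to0$. Fatou's lemma, which is valid in $Z$, gives $\|u\|_Z\lesssim\|f\|_Y$.

Now let $u\in W^{2,p}$, and let $\phi_\delta$ be a standard mollifier. Since $p<2$, Young's inequality shows that $u*\phi_\delta\in W^{2,2}$. Thus $\|u*\phi_\delta\|_Z\lesssim\|f*\phi_\delta\|_Y\lesssim\|f\|_Y$, and we let $\delta\to0$ using Fatou's lemma again. This completes the proof. \qed

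\subsection{Proof of Theorem \ref{res}}
Let $z=a+i\e$ with $\e>0$ and $|z|\ge1$. Take $A=Q+a$ and $L=0$ in \eqref{T}, so that $T=(Q(D)+z)^{-1}$. We first show that oscillation in $s$ gains half a power of decay. Namely, if $w$ is nonincreasing and $0\le w(s)\le e^{-\pi\e s}$, then
\begin{equation}\label{gain}
\Big\|\int_\sigma^\infty w(s)e^{\pi isA(D)}\,ds\Big\|_{L^1\to L^\infty}\lesssim\sigma^{1-\frac{d+1}2},\qquad\sigma>0 .
\end{equation}
By \eqref{kernel} and summation over $R=2^j\sigma$, $j\ge0$, it suffices to check that
\[
\Big|\int_R^{2R}w(s)s^{-\frac d2}e^{\pi i\varphi(s)}\,ds\Big|\lesssim R^{\frac12-\frac d2},\qquad\varphi(s)=as-\frac{Q(x)}s .
\]
If $\e\ge1/2$, this follows from $w(s)\le e^{-\pi s/2}$. Otherwise $|a|\ge1/2$. On $[R,2R]$ the derivative $\varphi'$ is monotone. There $|\varphi'|\ge1/4$ if $|Q(x)|\le R^2/4$, and $|\varphi''|\ge1/(16R)$ if not. By van der Corput's lemma \cite[Chapter VIII, Proposition 2]{Stein}, the integral of $e^{\pi i\varphi}$ over any subinterval is $O(\min(1,R))$ in the first case and $O(R^{1/2})$ in the second. Both are $O(R^{1/2})$. The amplitude is monotone and at most $R^{-d/2}$, so \eqref{gain} follows.

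The identity \eqref{HH} now reads
\[
HH^*=S\int_\R w(|r|)e^{\pi irA(D)}\,dr,\qquad w(r)=\frac{e^{-\pi\e r}}S\int_0^{(S-r)_+}e^{-2\pi\e t}\,dt .
\]
Use the $L^2$ bound for $|r|\le\sigma=|F|^{2/(d+1)}$, and \eqref{gain} and its adjoint for $|r|>\sigma$. We obtain
\[
\|H\chi_F\|_2^2=\|H^*\chi_F\|_2^2\lesssim S\big(\sigma|F|+\sigma^{1-\frac{d+1}2}|F|^2\big)=2S|F|^{1+\frac2{d+1}} .
\]
Together with \eqref{gain} for $w(s)=e^{-\pi\e s}$ and $\sigma=S$, this gives \eqref{split} with $d+1$ in place of $d$, and likewise with $E$ and $F$ interchanged on the right. So $T$ is of restricted weak type at $X_{d+1}$ and $X_{d+1}'$, as well as at $X_d$ and $X_d'$.

By taking geometric means, \eqref{rwt} holds on the convex hull of these points. This is a trapezoid with no horizontal or vertical side, and $p<2<q$ on it. Hence (M) gives the required bounds for $T$. If $\im z\ge0$, we apply them to $(Q(D)+z+i\delta)^{-1}$, let $\delta\to0$, and mollify, as in Section \ref{proofmain}. The case $\im z<0$ follows by complex conjugation. \qed

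\section{Application to Carleman estimates}

For $y\in\R^d$ we have $e^{y\cdot x}P(D)e^{-y\cdot x}=P(D+\frac{i}{2\pi}y)$, which has the same principal part as $P(D)$. So Theorem \ref{main} contains the following estimate, on which the unique continuation results of \cite[Section 5]{JKL} rest. Its range is also optimal \cite{JKL2}.

\begin{cor}[\cite{JKL}]
Let $d\ge3$ and $1\le k\le d-1$, and assume \eqref{scaling} and \eqref{range}. Then
\[
\|e^{y\cdot x}u\|_q\le C\|e^{y\cdot x}P(D)u\|_p,\qquad u\in C_c^\infty(\R^d),
\]
with $C$ independent of $y\in\R^d$ and of $a_1,\dots,a_d,b$.
\end{cor}

\end{document}
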